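\documentclass[11pt,reqno]{amsart}

\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{microtype}
\usepackage{mathtools}
\usepackage{amssymb}
\usepackage[margin=1.12in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\Iso}{Iso}
\DeclareMathOperator{\Sp}{Sp}
\newcommand{\R}{\mathbb R}
\newcommand{\cH}{\mathcal H}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\cE}{\mathcal E}
\newcommand{\one}{\mathbf 1}

\title[Property $(T_X)$ for Banach lattices]
{Kazhdan's Property $(T)$ for Banach Lattices, and Its Failure for
Their Subspaces and Quotients}
\author{Claude}
\date{Autonomous unpublished manuscript}

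\begin{document}
\begin{abstract}
We prove that Kazhdan's property~$(T)$ implies property~$(T_X)$ for
every superreflexive complex Banach lattice $X$.  No compatibility
between the representation and the order is assumed: in the separable
case, the unit sphere of $X$ embeds uniformly into a Hilbert sphere,
equivariantly for the whole isometry group.  In contrast with the
$L_p$ theory of Bader, Furman, Gelander and Monod, recently completed by
Cheng, the conclusion does not pass to subspaces or quotients.  The
Kazhdan group $\Sp(n,1)$ fails property~$(T_X)$ for a subspace $X$ of a
uniformly convex lattice renorming of $L_2$.
\end{abstract}

\maketitle

\section{Introduction and main results}

A group with Kazhdan's property~$(T)$ has a spectral gap in all of its
unitary representations; see \cite{BHV}.  Bader, Furman, Gelander and
Monod \cite{BFGM} began the study of the Banach spaces $X$ on which this
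gap persists for isometric representations.  They called the resulting
condition property~$(T_X)$; its definition is given in
Section~\ref{sec:preliminaries}.  Simple Lie groups of higher rank have
property~$(T_X)$ for every superreflexive $X$ \cite{Oppenheim,dLdlS}.
Our concern is what can be deduced from property~$(T)$ alone.

Unless otherwise stated, Banach spaces and linear maps are complex.  A
complex Banach lattice is the complexification of a real one, with
$\|x\|=\|\,|x|\,\|$.  We write $S(X)$ for the unit sphere of $X$ and
$\Iso(X)$ for its group of surjective linear isometries, with the strong
operator topology.

The implication $(T)\Rightarrow(T_X)$ has been established one family of
spaces at a time.  It holds for $L_p$-spaces \cite[Theorem~A]{BFGM}, for
noncommutative $L_p$-spaces by Olivier \cite{Olivier}, and for reflexive
Orlicz spaces on $[0,1]$ by Tanaka \cite{Tanaka}.  These results rest on
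explicit descriptions of the isometries.  The implication also holds for
all subspaces and all quotients of real $L_p$-spaces, $1<p<\infty$.  This
was proved in \cite{BFGM} outside a sequence of exponents, and Cheng
\cite{Cheng} has settled the remaining ones, answering
\cite[Question~4.1]{BFGM}.

Two questions arise.  Is the order structure alone responsible for the
gap on $L_p$?  If so, does it also account for subspaces and quotients?
We show that the answers are yes and no, respectively.  The positive
answer comes from the following statement about isometry groups.

\begin{theorem}\label{thm:lift}
Let $X$ be a separable superreflexive Banach lattice.  There are a
Hilbert space $H$, a continuous homomorphism
$\Pi:\Iso(X)\to\Iso(H)$, and an injective map $M:S(X)\to S(H)$, such
that $M$ and $M^{-1}$ are uniformly continuous and
\begin{equation}\label{eq:equivariance}
 M(Ux)=\Pi(U)Mx\qquad(U\in\Iso(X),\ x\in S(X)).
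\end{equation}
\end{theorem}

\begin{corollary}\label{cor:gap}
Let $G$ be a locally compact second countable group with
property~$(T)$ and Kazhdan pair $(Q,\kappa)$, and let $X$ be any
superreflexive Banach lattice.  There is $c>0$ such that every strongly
continuous representation $\rho:G\to\Iso(X)$ satisfies
\begin{equation}\label{eq:gap}
 \max_{q\in Q}\|\rho(q)x-x\|\ge c\,\dist\bigl(x,X^{\rho(G)}\bigr)
 \qquad(x\in X).
\end{equation}
In particular, $G$ has property~$(T_X)$.  If $X$ is uniformly convex and
uniformly smooth, then $c$ depends only on $\kappa$ and on the moduli of
convexity and smoothness of $X$.
\end{corollary}

This covers, whenever they are superreflexive, Lorentz spaces with a
lattice norm, Musielak--Orlicz and variable exponent spaces, iterated
spaces $L_p(L_q)$, and all spaces with a $1$-unconditional basis.  It
also covers every equivalent lattice norm on these spaces.  The next
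theorem shows that the analogue of Cheng's theorem fails in this class.

\begin{theorem}\label{thm:counterexample}
Let $n\ge2$.  There are a uniformly convex Banach lattice $E$, obtained
from $L_2[0,1]$ by an equivalent lattice renorming, and a closed subspace
$X\subseteq E$ with the following property.  If $\Gamma$ is $\Sp(n,1)$ or
a cocompact lattice in it, then $\Gamma$ has neither property~$(T_X)$ nor
property~$(T_{X^*})$.
\end{theorem}

These groups have property~$(T)$ \cite{BHV}, so they have $(T_E)$ and
$(T_{E^*})$ by Corollary~\ref{cor:gap}.  The gap is lost on the subspace
$X$ of $E$ and on the quotient $X^*$ of $E^*$.  Restriction of scalars
gives the same counterexamples in real lattices.

The results stop short of a description of all spaces $X$ for which
$(T)$ implies $(T_X)$.  In particular, we do not decide the cases of
subspaces of quotients of $L_p$ and of subspaces of noncommutative
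$L_p$-spaces.  For real lattices we obtain the positive result only in
the situations of Remark~\ref{rem:real}.

We briefly describe the proofs and their sources.  If $J$ is the duality
map of the lattice, then $Mx=\sgn(x)(x\,Jx)^{1/2}$.  This is the map of
Odell and Schlumprecht \cite{OS} and Chaatit \cite{Chaatit}; see
\cite[Chapter~9]{BL}, and \cite{Mimura} for the use of maps between
spheres to transfer spectral gaps.  It visibly commutes with isometries
that respect the lattice structure.  The new point is that the Gram
kernel $(Mx,My)$ is preserved by \emph{every} isometry.  We prove this by
writing the kernel in terms of the projections that commute with all
Hermitian operators, so that no classification of isometries is needed.
The use of Hermitian operators to study isometries goes back to Lumer
\cite{Lumer}, and their structure on lattices was investigated in
\cite{KW,Kalton}.  An invariant Gram kernel then yields the gap in the
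same way as in \cite{Cheng}.

For Theorem~\ref{thm:counterexample}, we show with Gaussian weights that
every uniformly bounded representation on a separable Hilbert space is
similar to an isometric representation on a subspace of a uniformly
convex lattice.  We apply this to a uniformly bounded representation of
$\Sp(n,1)$ without spectral gap.  The existence of such a representation
is not new: it is an unpublished result of Shalom reported in
\cite{BFGM}, and the representations involved are those studied in
\cite{Cowling,ACD,Nishikawa}.  We include a direct proof of the uniform
bound that we need.

Section~\ref{sec:preliminaries} contains the definitions and the lemmas.
Section~\ref{sec:proofs} deduces the three statements above from them.

\section{Preliminaries}\label{sec:preliminaries}

After fixing terminology, we study the map $M$ and prove the invariance
of its Gram kernel.  The last two subsections are independent of this
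and prepare the counterexample.

\subsection{Isometric representations and property
\texorpdfstring{$(T_X)$}{(TX)}}

Let $G$ be locally compact and second countable.  Representations of $G$
are assumed to be strongly continuous, and $X^{\rho(G)}$ denotes the
space of fixed vectors of a representation $\rho$ on $X$.  We say that
$\rho$ \emph{almost has invariant vectors} if for each compact
$Q\subseteq G$ and each $\varepsilon>0$ some $x\in S(X)$ satisfies
$\max_{q\in Q}\|\rho(q)x-x\|<\varepsilon$.  The group has
\emph{property~$(T_X)$} if this never happens for the representation
induced on $X/X^{\rho(G)}$ by a representation $\rho:G\to\Iso(X)$
\cite[Definition~1.1]{BFGM}.

A compact set $Q\subseteq G$ and a number $\kappa>0$ form a
\emph{Kazhdan pair} if \eqref{eq:gap} holds with $c=\kappa$ for all
unitary representations.  Such a pair exists exactly when $G$ has
property~$(T)$ \cite{BHV}.

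We write $\delta_X$ for the modulus of convexity of $X$.  If $X$ is
uniformly smooth, each $x\in S(X)$ has a unique norming functional
$Jx\in S(X^*)$, with $\langle Jx,x\rangle=1$.  The function
\[
 \omega_X(t)=\sup\{\|Jx-Jy\|:x,y\in S(X),\ \|x-y\|\le t\}
\]
tends to $0$ with $t$, at a rate depending only on the modulus of
smoothness \cite[Appendix~A]{BL}.  We shall also use
\cite[Proposition~2.3]{BFGM}: any group of isometries of a superreflexive
space preserves an equivalent norm that is uniformly convex and uniformly
smooth.

\subsection{Banach lattices and the square-root map}\label{sec:M}

In this subsection and the next, $X$ is a separable Banach lattice that
is uniformly convex and uniformly smooth.  It is order continuous and has
a weak unit.  By \cite[Theorem~1.b.14]{LT}, we may therefore regard it as
an order ideal of functions on a probability space $(\Omega,\mu)$, with
$L_\infty\subseteq X\subseteq L_1$ and $L_\infty$ dense in $X$.  Its dual
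is again a lattice of functions, for the bilinear pairing
$\langle f,x\rangle=\int fx\,d\mu$.  A bounded function is identified
with the corresponding multiplication operator.  The inner product of
$L_2(\mu)$ is written $(\cdot,\cdot)$.

Let $x\in S(X)$.  Since $1=\int x\,Jx\le\int|x||Jx|\le1$, the function
$x\,Jx$ is a probability density.  Put
\begin{equation}\label{eq:M}
 Mx=\sgn(x)\,(x\,Jx)^{1/2}\in S(L_2(\mu)),
\end{equation}
where $\sgn(a)=a/|a|$ for $a\ne0$ and $\sgn(0)=0$.  The uniform
continuity of $M$ and $M^{-1}$ is known \cite{OS,Chaatit}.  We prove it in
the following explicit form.

\begin{lemma}\label{lem:estimates}
For all $x,y\in S(X)$,
\begin{equation}\label{eq:estimates}
 2\,\delta_X(\|x-y\|)\le\|Mx-My\|_2^2
 \le2\bigl(\|x-y\|+\|Jx-Jy\|\bigr).
\end{equation}
\end{lemma}

\begin{proof}
For complex numbers $a,b$,
\[
 \operatorname{Re}\bigl[(a|a|-b|b|)\overline{(a-b)}\bigr]
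 =\tfrac12(|a|+|b|)\bigl(|a-b|^2+(|a|-|b|)^2\bigr)
 \ge\tfrac12|a-b|^3.
\]
Hence $|a-b|^2\le2\bigl|a|a|-b|b|\bigr|$.  Since
$Mx\,|Mx|=x|Jx|$, we get
\[
 \|Mx-My\|_2^2\le2\bigl\|x|Jx|-y|Jy|\bigr\|_1
 \le2\bigl(\|x-y\|+\|Jx-Jy\|\bigr).
\]

If $\theta$ is the angle between nonzero complex numbers $a$ and $b$,
then
\[
 |a+b|\ge2|ab|^{1/2}|\cos(\theta/2)|\ge2|ab|^{1/2}\cos\theta.
\]
The function $f=|Jx|^{1/2}|Jy|^{1/2}$ is at most $(|Jx|+|Jy|)/2$, so
$\|f\|_{X^*}\le1$.  Therefore
\[
 \|x+y\|\ge\int f\,|x+y|\,d\mu\ge2\operatorname{Re}(Mx,My)
 =2-\|Mx-My\|_2^2.
\]
The lower bound follows from the definition of $\delta_X$.
\end{proof}

Suppose now that $x\in S(X)$ has \emph{full support}, meaning that
$x\ne0$ almost everywhere.  Then $Jx$ has full support too.  Indeed, if
$Jx$ vanished on a set $B$ of positive measure, it would norm the two
distinct vectors $x$ and $\one_{\Omega\setminus B}\,x$, contrary to strict
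convexity.  We can thus write
\begin{equation}\label{eq:weight}
 Jx=w_x\,\overline x,\qquad Mx=w_x^{1/2}x,
 \qquad\text{where }0<w_x<\infty\text{ almost everywhere}.
\end{equation}

\subsection{Hermitian operators and invariance of the Gram kernel}

A bounded operator $A$ on $X$ is \emph{Hermitian} if $e^{itA}$ is an
isometry for all $t\in\R$.  In that case
$t\mapsto\operatorname{Re}\langle Jx,e^{itA}x\rangle$ is maximal at
$t=0$, so $\langle Jx,Ax\rangle$ is real for every $x\in S(X)$.
Multiplications by bounded real functions are Hermitian, and conjugation
by an isometry permutes the Hermitian operators.

Let $\cZ$ be the family of measurable sets $B$ such that $\one_B$ commutes
with every Hermitian operator.  By order continuity, $\cZ$ is a
$\sigma$-algebra.  It contains the null sets.

\begin{lemma}\label{lem:center}
Let $U\in\Iso(X)$.  There is an automorphism $B\mapsto B^U$ of the
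Boolean algebra $\cZ$ modulo null sets such that
$U\one_BU^{-1}=\one_{B^U}$.
\end{lemma}

\begin{proof}
Let $B\in\cZ$.  The projection $P=U\one_BU^{-1}$ commutes with every
Hermitian operator, and in particular with every indicator function.
Hence $Pf=f\cdot P1$ for simple $f$, and by density for all $f\in X$.
Since $P^2=P$, the function $P1$ is the indicator of a set $B^U$, which
belongs to $\cZ$.  The assignment preserves the Boolean operations, and
$U^{-1}$ provides its inverse.
\end{proof}

The next lemma is the main step.  It says that the weight $w_x$ depends
on $x$ only through a $\cZ$-measurable factor.

\begin{lemma}\label{lem:ratio}
If $x,y\in S(X)$ have full support, then $r=w_y/w_x$ is
$\cZ$-measurable.
\end{lemma}

\begin{proof}
Fix a Hermitian operator $A$, and define a bounded sesquilinear form on
$L_\infty$ by
\[
 b(f,g)=\int\overline g\,Jx\,A(fx)\,d\mu.
\]
If $|\theta|=1$ almost everywhere, then
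$J(\theta x)=\overline\theta\,Jx$, so $b(\theta,\theta)$ is real.  Apply
this to $\theta=\sum_i\theta_i\one_{B_i}$, where $(B_i)$ is a finite
partition and the $\theta_i$ range over the unit circle.  The coefficient
of $\theta_i\overline{\theta_j}$ gives
$b(\one_{B_i},\one_{B_j})=\overline{b(\one_{B_j},\one_{B_i})}$ for
$i\ne j$.  By uniform approximation, $b(f,g)=\overline{b(g,f)}$ whenever
$f$ and $g$ have disjoint supports.

Let $\Omega_k$ be the set on which $|x|$, $|y|$, $w_x$ and $w_y$ all lie
in $[1/k,k]$.  Let $B,C\subseteq\Omega_k$ be disjoint, and let $u,v$ be
bounded functions supported on $B$ and $C$, respectively.  Taking $f=u/x$
and $g=v/x$, we obtain
\begin{equation}\label{eq:symmetry}
 \int(Au)\,\overline v\,w_x\,d\mu=\int u\,\overline{Av}\,w_x\,d\mu.
\end{equation}
The same identity holds with $w_y=rw_x$ in place of $w_x$.  Using first
that version, and then \eqref{eq:symmetry} for the pair $ru,v$, we find
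\[
 \int r(Au)\,\overline v\,w_x\,d\mu
 =\int(ru)\,\overline{Av}\,w_x\,d\mu
 =\int A(ru)\,\overline v\,w_x\,d\mu.
\]
As $u$ and $v$ are arbitrary, the operator
$T=\one_CA:\one_BX\to\one_CX$ satisfies $rT=Tr$.  Here $r$ and $r^{-1}$
act boundedly on both spaces.

Let $0<t<t'$.  If $r\le t$ on $B$ and $r\ge t'$ on $C$, then
$T=r^{-j}Tr^j$ gives $\|T\|\le(t/t')^j\|T\|$, so $T=0$.  If instead
$r\ge t'$ on $B$ and $r\le t$ on $C$, then $T=r^jTr^{-j}$ gives $T=0$
again.  Let $k\to\infty$ and $t'\downarrow t$.  By order continuity,
\[
 \one_{\{r>t\}}A\one_{\{r\le t\}}=0=\one_{\{r\le t\}}A\one_{\{r>t\}}.
\]
Thus $\one_{\{r\le t\}}$ commutes with $A$, for every $t$ and every
Hermitian $A$.
\end{proof}

\begin{lemma}\label{lem:gram}
For every $U\in\Iso(X)$ and all $x,y\in S(X)$,
\begin{equation}\label{eq:gram}
 \bigl(M(Ux),M(Uy)\bigr)=(Mx,My).
\end{equation}
\end{lemma}

\begin{proof}
For $x,y\in S(X)$, define a complex measure on $\cZ$ by
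\[
 m_{x,y}(B)=\langle Jy,\one_Bx\rangle.
\]
Assume that $x$ and $y$ have full support, and put $r=w_y/w_x$.  By
\eqref{eq:weight}, the measures $m_{x,y}$ and $\overline{m_{y,x}}$ are the
restrictions to $\cZ$ of the measures with integrable densities
$x\overline y\,w_y$ and $x\overline y\,w_x$.  Lemma~\ref{lem:ratio}
therefore gives $\overline{m_{y,x}}=r^{-1}m_{x,y}$ on $\cZ$, and
\begin{equation}\label{eq:intrinsic}
 (Mx,My)=\int r^{-1/2}x\overline y\,w_y\,d\mu
 =\int\left(\frac{d\,\overline{m_{y,x}}}{dm_{x,y}}\right)^{1/2}dm_{x,y}.
\end{equation}

Uniqueness of norming functionals gives $J(Uy)=Jy\circ U^{-1}$.  Hence
\[
 m_{Ux,Uy}(B^U)=m_{x,y}(B),\qquad m_{Uy,Ux}(B^U)=m_{y,x}(B)
 \qquad(B\in\cZ),
\]
with the notation of Lemma~\ref{lem:center}.  The last integral in
\eqref{eq:intrinsic} is unchanged when both measures are transported by
an automorphism of $\cZ$ modulo null sets.  This proves \eqref{eq:gram}
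when $x$, $y$, $Ux$ and $Uy$ all have full support.

For an arbitrary $x$, put $x_t=x+t\cdot1+t^2\,U^{-1}1$.  At almost every
point of $\Omega$, the values of $x_t$ and of $Ux_t$ are nonzero
polynomials in $t$.  By Fubini's theorem, both vectors have full support
for almost every real $t$.  The case already treated thus covers a dense
set of pairs, and $M$ is continuous by Lemma~\ref{lem:estimates}.
\end{proof}

\subsection{Gaussian weights and subspaces of lattices}

The rigidity just proved has no counterpart for subspaces.

\begin{lemma}\label{lem:gaussian}
Let $\pi$ be a representation of a group $G$ on a nonzero separable
Hilbert space $\cH$, with $D=\sup_g\|\pi(g)\|<\infty$.  There are a
uniformly convex lattice $E$, obtained from $L_2[0,1]$ by an equivalent
lattice renorming, and an isomorphism $\Phi$ of $\cH$ onto a closed
subspace $X\subseteq E$, such that $\Phi\pi(g)\Phi^{-1}\in\Iso(X)$ for all
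$g\in G$.
\end{lemma}

\begin{proof}
Write $|\cdot|$ and $(\cdot,\cdot)$ for the norm and inner product of
$\cH$.  The norm $N(y)=D\sup_g|\pi(g)y|$ is $\pi$-invariant.  The
operators $T_g=D^2\pi(g)^*\pi(g)-I$ satisfy $0\le T_g\le D^4I$.  Let
$\mathcal U$ be the union of the images of the closed unit ball under the
$T_g^{1/2}$.  Then $|u|\le D^2$ for $u\in\mathcal U$, and
\begin{equation}\label{eq:N}
 N(y)^2=\sup_{u\in\mathcal U}\bigl(|y|^2+|(y,u)|^2\bigr).
\end{equation}

Let $\Phi:\cH\to L_2[0,1]$ be the linear isometry that sends an
orthonormal basis to independent standard complex Gaussian variables.
Let $e\in S(\cH)$ and $R>0$.  The variable $|\Phi e|^2$ is exponential
with mean $1$, so the event $\{|\Phi e|^2\ge R\}$ has probability
$\exp(-R)$, and $|\Phi e|^2$ has conditional mean $R+1$ on it.  Moreover,
$\Phi y-(y,e)\Phi e$ is centered and independent of $\Phi e$.  Hence
\[
 \exp(R)\int_{\{|\Phi e|^2\ge R\}}|\Phi y|^2=|y|^2+R\,|(y,e)|^2.
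\]
For $u\in\mathcal U\setminus\{0\}$, take $e=u/|u|$ and $R=2|u|^2$, and set
\[
 v_u=\tfrac12+\tfrac12\exp(R)\,\one_{\{|\Phi e|^2\ge R\}}.
\]
Also set $v_0=1$.  With $\Lambda=\exp(2D^4)$, we have
\begin{equation}\label{eq:weights}
 \tfrac12\le v_u\le\Lambda,\qquad
 \int|\Phi y|^2v_u=|y|^2+|(y,u)|^2.
\end{equation}

Let $E$ be $L_2[0,1]$ with the equivalent lattice norm
\[
 \|f\|_E=\sup_{u\in\mathcal U}\left(\int|f|^2v_u\right)^{1/2}.
\]
By \eqref{eq:N} and \eqref{eq:weights}, $\|\Phi y\|_E=N(y)$.  So $G$ acts
isometrically on $X=\Phi(\cH)$.  For $f,f'\in S(E)$, the parallelogram law
for each weight gives
\[
 \left\|\frac{f+f'}2\right\|_E^2\le1-\frac18\|f-f'\|_2^2
 \le1-\frac1{8\Lambda}\|f-f'\|_E^2.
\]
Thus $E$ is uniformly convex.
\end{proof}

\subsection{Uniformly bounded representations of
\texorpdfstring{$\Sp(n,1)$}{Sp(n,1)}}

Fix $n\ge2$, and put $G=\Sp(n,1)$ and $h=4n+2$.  In this subsection, $C$
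denotes constants that may depend on $n$ and on the fixed choices below,
but not on the parameter $s$.

Let $Y$ be quaternionic hyperbolic $n$-space, with curvature in
$[-4,-1]$, and let $\partial Y$ be its boundary sphere, of dimension
$4n-1$.  Fix $o\in Y$, with stabilizer $K$.  Let $(a_t)_{t\in\R}$ be the
group of transvections along a unit-speed geodesic through $o$ that runs
from $\xi_-$ to $\xi_+$, and let $K_0\subseteq K$ be the subgroup fixing
this geodesic pointwise.  We use the following standard facts.
\begin{itemize}
\item The unit tangent bundle of $Y$ is $G/K_0$.  The sphere of radius
$t$ has area proportional to $\sinh^{4n-1}t\,\cosh^3t$.
\item There is a smooth chart
$\partial Y\setminus\{\xi_+\}\cong\R^{4n-4}\times\R^3$, centered at
$\xi_-$, in which $K_0$ acts orthogonally and
$a_t(u,z)=(e^tu,e^{2t}z)$.  There is a similar chart centered at $\xi_+$,
with $t$ replaced by $-t$.
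\item The Busemann function
$\beta(y,\xi)=\lim_{z\to\xi}\bigl(d(o,z)-d(y,z)\bigr)$ is smooth on
$Y\times\partial Y$.
\end{itemize}
Let $V$ be the closed unit ball of the chart centered at $\xi_-$.  Note
that $V$ lies in the interior of $a_1V$.

Let $W$ be the $L_2$-Sobolev space of order $h$ on $\partial Y$, with a
$K$-invariant Hilbert norm.  By the Sobolev embedding theorem,
$W\subseteq C^{2n+2}(\partial Y)$.  Consider the closed subspaces
\[
 W_*=\{f\in W:f(\xi_-)=0\},\qquad W_0=\{f\in W:f=0\text{ on }V\}.
\]
For $0\le s\le1$, the formula
\[
 (\tau_s(g)f)(\xi)=e^{s\beta(go,\xi)}f(g^{-1}\xi)
\]
defines a representation of $G$ on $W$, isometric on $K$.  For $g$ in a
fixed compact set,
\begin{equation}\label{eq:local}
 \|\tau_s(g)\|\le C,\qquad\|\tau_s(g)-\tau_0(g)\|\le Cs.
\end{equation}
Fix a smooth function $\chi$ that equals $1$ on $V$ and is supported in
$a_1V$.

\begin{lemma}\label{lem:contraction}
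There are $L\ge2$ and $s_0\in(0,1]$ such that
$\|\chi\,\tau_s(a_L)f\|_W\le\frac12\|f\|_W$ for all $f\in W_*$ and
$0\le s\le s_0$.
\end{lemma}

\begin{proof}
In the chart, $\tau_0(a_L)f$ is the function $f(e^{-L}u,e^{-2L}z)$.  We
estimate it on $a_1V$, with constants independent of $L$.  As $f(0)=0$,
this function and its derivatives of order at most $2n+2$ are bounded by
$Ce^{-L}\|f\|_W$.  By a change of variables, a derivative of order $j$,
with $2n+2<j\le h$, has $L_2$-norm at most
$Ce^{-jL}e^{hL/2}\|f\|_W\le Ce^{-L}\|f\|_W$.  So for large $L$ we have
$\|\chi\,\tau_0(a_L)f\|_W\le\frac14\|f\|_W$.  Fix such an $L$, and choose
$s_0$ by \eqref{eq:local}.
\end{proof}

From now on, $0<s\le s_0$.  The group acts on $W^*$ by
$\sigma_s(g)\nu=\nu\circ\tau_s(g^{-1})$.  Given $\nu\in W^*$, put
$\nu_g=\nu\circ\tau_s(g)$ and
\[
 m(g)=|\nu_g(1)|,\qquad F(g)=\|\nu_g\|,\qquad
 p(g)=\bigl\|\nu_g|_{W_0}\bigr\|.
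\]
The numbers $m(g)$ and $F(g)$ depend only on $go$, and we also view them
as functions on $Y$.  The number $p(g)$ depends only on the unit tangent
vector $gK_0$.  For distinct $z,y\in Y$, let $p(z,y)$ be its value at the
vector based at $y$ that points away from $z$.  Define
\begin{equation}\label{eq:energy}
 \cE_z(\nu)=\frac{m(z)^2}s+F(z)^2+\int_Yp(z,y)^2\,dy\in[0,\infty].
\end{equation}
This is a quadratic form in $\nu$ on the space where it is finite, and
\begin{equation}\label{eq:covariance}
 \cE_o(\sigma_s(g)\nu)=\cE_{g^{-1}o}(\nu).
\end{equation}

Choose a compact neighborhood $\mathcal N$ of $a_1$ such that
$V\subseteq cV$ for all $c\in\mathcal N$.  Then
$\tau_s(c)W_0\subseteq W_0$, and \eqref{eq:local} gives
\begin{equation}\label{eq:comparison}
 p(gc)\le C\,p(g)\qquad(g\in G,\ c\in\mathcal N).
\end{equation}

\begin{lemma}\label{lem:ray}
For every $\nu\in W^*$,
\[
 \sum_{j\ge0}F(a_{jL})^2+\frac1s\sup_{t\ge0}m(a_t)^2\le C\,\cE_o(\nu).
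\]
\end{lemma}

\begin{proof}
Write $\nu_j=\nu_{a_{jL}}$, $m_j=m(a_{jL})$, $p_j=p(a_{jL})$ and
$u_j=\bigl\|\nu_j|_{W_*}\bigr\|$.

The unit vector field pointing away from $o$ is uniformly continuous
outside the ball of radius $1/2$.  Hence there is
$\varepsilon\in(0,1/2)$ with the following property.  If $j\ge1$ and
$d(y,a_{jL-1}o)\le\varepsilon$, then the value of this field at $y$ has
the form $gK_0$ with $g^{-1}a_{jL}\in\mathcal N$.  By
\eqref{eq:comparison}, $p_j\le Cp(o,y)$ for such $y$.  Integrating over
these disjoint balls, and using $p_0\le F(o)$, we get
\[
 \sum_{j\ge0}p_j^2\le C\,\cE_o(\nu).
\]

Let $f\in W_*$.  Then $\chi\,\tau_s(a_L)f\in W_*$ and
$(1-\chi)\,\tau_s(a_L)f\in W_0$.  Since
$\nu_{j+1}=\nu_j\circ\tau_s(a_L)$, Lemma~\ref{lem:contraction} gives
$u_{j+1}\le\frac12u_j+Cp_j$.  As $u_0\le F(o)$, it follows that
\begin{equation}\label{eq:u}
 \sum_{j\ge0}u_j^2\le C\,\cE_o(\nu).
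\end{equation}

For $0\le r\le L$, the function $\tau_s(a_r)1$ takes the value $e^{-sr}$
at $\xi_-$.  So $\tau_s(a_r)1-e^{-sr}$ belongs to $W_*$, and its norm is
at most $Cs$ by \eqref{eq:local}.  Therefore
\begin{equation}\label{eq:m-step}
 m(a_{jL+r})\le e^{-sr}m_j+Cs\,u_j.
\end{equation}
Iterating the case $r=L$ yields
\[
 m_j\le e^{-sLj}m_0+Cs\sum_{i<j}e^{-sL(j-1-i)}u_i.
\]
The sequence $(e^{-sLj})_{j\ge0}$ has $\ell_1$-norm at most $C/s$ and
$\ell_2$-norm at most $C/\sqrt s$.  The inequalities of Young and
Cauchy--Schwarz, together with \eqref{eq:u}, now give
\[
 \sum_{j\ge0}m_j^2+\frac1s\sup_{j\ge0}m_j^2
 \le C\Bigl(\frac{m_0^2}s+\sum_{j\ge0}u_j^2\Bigr)\le C\,\cE_o(\nu).
\]
By \eqref{eq:m-step}, the supremum may be taken over all $m(a_t)$ with
$t\ge0$.  Finally, writing $f=f(\xi_-)+(f-f(\xi_-))$ shows that
$F(a_{jL})\le C(m_j+u_j)$.
\end{proof}

\begin{lemma}\label{lem:bounded}
For all $z\in Y$ and $\nu\in W^*$, we have
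$\cE_z(\nu)\le C\,\cE_o(\nu)$.
\end{lemma}

\begin{proof}
Since $\cE_o$ is $K$-invariant, we may assume that $z=a_To$ with $T\ge0$.
By \eqref{eq:local}, the values of $F$ at points a bounded distance apart
are comparable.  So Lemma~\ref{lem:ray} bounds the first two terms of
\eqref{eq:energy}.

For the integral, fix $R\ge2$, to be chosen large.  Suppose that $y$ is at
distance at least $R$ from the segment $[o,z]$.  By comparison with the
hyperbolic plane, the angle at $y$ between the directions of $o$ and $z$
tends to $0$ as $R\to\infty$, uniformly in $y$ and $z$.  Let $y^-$ be the
point of $[o,y]$ at distance $1$ from $y$, and let $gK_0$ be the vector at
$y^-$ pointing away from $o$.  The vector at $y$ pointing away from $z$ is
then $ga_1kK_0$, for some $k\in K$ close to the identity.  Fix $R$ so
large that we can always take $a_1k\in\mathcal N$.  By
\eqref{eq:comparison},
\[
 p(z,y)\le C\,p(o,y^-).
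\]
On $\{y:d(o,y)\ge2\}$, the map $y\mapsto y^-$ is injective, and its
Jacobian is bounded below by the formula for the area of spheres.  The
points under consideration thus contribute at most $C\cE_o(\nu)$.

Every other point $y$ lies within distance $R+L$ of some $a_{jL}o$ with
$j\ge0$, and then $p(z,y)\le F(y)\le CF(a_{jL})$.  These points contribute
at most $C\sum_jF(a_{jL})^2$, and Lemma~\ref{lem:ray} completes the proof.
\end{proof}

\begin{lemma}\label{lem:family}
For $0<s\le s_0$, there is a $\sigma_s$-invariant subspace
$\cH_s\subseteq W^*$ that is a separable Hilbert space for the norm
$\cE_o^{1/2}$ and has the following properties.
\begin{enumerate}
\item The representation $\sigma_s$ on $\cH_s$ is strongly continuous,
and $\sup_{s,g}\|\sigma_s(g)\|<\infty$.
\item No nonzero vector of $\cH_s$ is fixed by a closed cocompact subgroup
of $G$.
\item There are unit vectors $v_s\in\cH_s$ and $\phi_s\in\cH_s^*$ such
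that, for every compact $Q\subseteq G$,
\[
 \max_{g\in Q}\bigl(\|\sigma_s(g)v_s-v_s\|
 +\|\phi_s\circ\sigma_s(g^{-1})-\phi_s\|\bigr)\le C_Q\sqrt s.
\]
\end{enumerate}
\end{lemma}

\begin{proof}
The form $\cE_o$ dominates the squared norm of $W^*$, and it is lower
semicontinuous on $W^*$ by Fatou's lemma.  Its domain is therefore a
Hilbert space.

Let $\lambda$ be the $K$-invariant probability measure on $\partial Y$,
and let $\psi$ be a smooth function.  If $f\in W_0$, $k\in K$ and $t\ge0$,
then $\tau_s(ka_t)f$ is bounded by $Ce^{st}\|f\|_W$ and vanishes outside
$ka_t(\partial Y\setminus V)$.  The chart centered at $\xi_+$ shows that
this set has measure at most $Ce^{-ht}$.  For $\nu=\psi\lambda$, we
conclude that $p(ka_t)\le Ce^{(1-h)t}\|\psi\|_\infty$.  Spheres of radius
$t$ have area at most $Ce^{ht}$, and $h>2$.  Hence
\begin{equation}\label{eq:smooth}
 \cE_o(\psi\lambda)\le\frac1s\left|\int\psi\,d\lambda\right|^2
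 +C\|\psi\|_\infty^2.
\end{equation}
Let $\cH_s$ be the closure of the space of these smooth measures.  It is
separable by \eqref{eq:smooth}.

The measure $\sigma_s(g)(\psi\lambda)$ is again smooth, and its density
depends continuously on $(g,s)\in G\times[0,1]$ in the supremum norm.
Assertion~(1) thus follows from \eqref{eq:covariance},
Lemma~\ref{lem:bounded} and \eqref{eq:smooth}.

If $\nu\ne0$, then $F$ is bounded away from zero on compact sets, by
\eqref{eq:local}.  If $\nu$ is also fixed by a cocompact subgroup, then
$F$ is left invariant under it, so $\inf_GF>0$.  This contradicts
Lemma~\ref{lem:ray} and proves~(2).

By \eqref{eq:energy} and \eqref{eq:smooth},
$1/s\le\cE_o(\lambda)\le C/s$.  For $g\in Q$, the measure
$\sigma_s(g)\lambda-\lambda$ has density bounded by $C_Q$.  Its total mass
is $\lambda(\tau_s(g^{-1})1-1)$, which is at most $C_Qs$ in absolute
value.  So its norm is at most $C_Q$, and we take
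$v_s=\lambda/\|\lambda\|$.  Next, the functional
$\phi(\nu)=s^{-1/2}\nu(1)$ has norm at most $1$, and evaluation at
$\lambda$ shows that its norm is at least $1/C$.  For $g\in Q$,
\[
 |\phi(\sigma_s(g^{-1})\nu)-\phi(\nu)|
 =s^{-1/2}|\nu(\tau_s(g)1-1)|\le C_Q\sqrt s\,\cE_o(\nu)^{1/2}.
\]
Taking $\phi_s=\phi/\|\phi\|$ proves~(3).
\end{proof}

\section{Proofs of the main results}\label{sec:proofs}

The positive results follow from Lemmas~\ref{lem:estimates}
and~\ref{lem:gram}.  The counterexample combines
Lemmas~\ref{lem:gaussian} and~\ref{lem:family}.

\subsection{The spectral gap on lattices}

\begin{proof}[Proof of Theorem~\ref{thm:lift}]
Represent $X$ as a function space as in Section~\ref{sec:M}; this uses
only separability and reflexivity.  Choose an equivalent norm that is
uniformly convex, uniformly smooth and invariant under $\Iso(X)$.  The
group $\Iso(X)$ contains the multiplications by unimodular functions.
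Every measurable function of modulus at most $1$ is the average of two
unimodular ones, so the new norm is a complex lattice norm.  The radial
map between the two unit spheres is bi-Lipschitz and equivariant.  We may
therefore assume that $X$ is uniformly convex and uniformly smooth.

Define $M$ by \eqref{eq:M}, and let $H$ be the closed linear span of its
range in $L_2(\mu)$.  By Lemma~\ref{lem:estimates}, $M$ is injective, and
$M$ and $M^{-1}$ are uniformly continuous.  For $U\in\Iso(X)$,
Lemma~\ref{lem:gram} gives
\[
 \Bigl\|\sum_j\alpha_jM(Ux_j)\Bigr\|_2=\Bigl\|\sum_j\alpha_jMx_j\Bigr\|_2
\]
for all finite families of scalars $\alpha_j$ and vectors $x_j\in S(X)$.
So $Mx\mapsto M(Ux)$ extends to a unique unitary operator $\Pi(U)$ on $H$.
This is \eqref{eq:equivariance}, and uniqueness shows that $\Pi$ is a
homomorphism.  The maps $U\mapsto\Pi(U)Mx=M(Ux)$ are continuous, and the
vectors $Mx$ span a dense subspace.  Hence $\Pi$ is continuous.
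\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:gap}]
Assume first that $X$ is separable, uniformly convex and uniformly
smooth, and let $x\notin X^{\rho(G)}$.  Both sides of \eqref{eq:gap} are
homogeneous and unchanged when a fixed vector is added to $x$.  After
subtracting the nearest fixed vector and rescaling, we may suppose that
\[
 \|x\|=\dist\bigl(x,X^{\rho(G)}\bigr)=1.
\]
The point of least norm in the closed convex hull of $\rho(G)x$ is fixed,
so its distance from $x$ is at least $1$.  Hence
$\|\rho(g)x-x\|\ge1/2$ for some $g\in G$.

Let $\pi=\Pi\circ\rho$.  By the lower bound in \eqref{eq:estimates},
\[
 \dist\bigl(Mx,H^{\pi(G)}\bigr)^2\ge\tfrac14\|\pi(g)Mx-Mx\|_2^2
 \ge\tfrac12\delta_X(1/2).
\]
Put $t=\max_{q\in Q}\|\rho(q)x-x\|$.  The Kazhdan inequality for $\pi$ and
the upper bound in \eqref{eq:estimates} give
\begin{equation}\label{eq:constant}
 t+\omega_X(t)\ge\frac{\kappa^2}4\,\delta_X(1/2).
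\end{equation}
Thus $t\ge c$, where $c>0$ depends only on $\kappa$ and the two moduli.

If $X$ is separable and superreflexive, the renorming in the preceding
proof reduces \eqref{eq:gap} to this case.  That renorming does not depend
on $\rho$, so neither does $c$.

Now let $X$ be arbitrary, and let $(\rho_i,x_i)$ be a sequence of
representations and vectors.  Since $G$ is separable, the $x_i$ lie in a
separable closed complex sublattice $X_0$ that is invariant under every
$\rho_i(G)$.  It is obtained by closing up alternately under these groups
and under the linear operations, conjugation and modulus.  Moreover,
\[
 \dist\bigl(x_i,X_0^{\rho_i(G)}\bigr)\ge
 \dist\bigl(x_i,X^{\rho_i(G)}\bigr).
\]
If no $c>0$ worked for $X$, we could choose $(\rho_i,x_i)$ violating
\eqref{eq:gap} with $c=1/i$, contrary to the result for $X_0$.  The moduli
of $X_0$ are no worse than those of $X$, so the assertion about the
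dependence of $c$ also carries over.

Finally, apply \eqref{eq:gap} to the quotient norm as follows.  By
\cite[Proposition~2.6]{BFGM}, $X^{\rho(G)}$ has a closed invariant
complement $X'$, and the quotient map restricts to an equivariant
isomorphism of $X'$ onto $X/X^{\rho(G)}$.  On $X'$, the distance to
$X^{\rho(G)}$ is equivalent to the norm.  So \eqref{eq:gap} excludes almost
invariant vectors in $X'$, and hence in the quotient.  This is
property~$(T_X)$.
\end{proof}

\begin{remark}\label{rem:real}
Complex scalars enter through Lemma~\ref{lem:ratio}.
Corollary~\ref{cor:gap} still applies to a representation on a real
superreflexive lattice whenever its complexification is isometric.  This
is the case for representations by weighted composition operators.  By a
theorem of Kalton and Randrianantoanina \cite{KR}, every surjective
isometry of a real rearrangement-invariant space on $[0,1]$ is of this
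form, unless the space is isometric to $L_2$.  Thus $(T)$ also implies
$(T_X)$ for all real superreflexive rearrangement-invariant spaces $X$ on
$[0,1]$.
\end{remark}

\subsection{Subspaces and quotients}

\begin{proof}[Proof of Theorem~\ref{thm:counterexample}]
Put $s_i=s_0/i$, and let
\[
 \pi=\bigoplus_{i\ge1}\sigma_{s_i}\qquad\text{on}\qquad
 \cH=\bigoplus_{i\ge1}\cH_{s_i}.
\]
By Lemma~\ref{lem:family}(1), $\pi$ is a strongly continuous uniformly
bounded representation of $\Sp(n,1)$ on a separable Hilbert space.
Lemma~\ref{lem:gaussian} provides the lattice $E$, a closed subspace
$X\subseteq E$, and an isometric representation $\rho=\Phi\pi\Phi^{-1}$ on
$X$.

Let $\Gamma$ be $\Sp(n,1)$ or a cocompact lattice in it.  By
Lemma~\ref{lem:family}(2), $X^{\rho(\Gamma)}=\{0\}$.  By
Lemma~\ref{lem:family}(3), the normalized vectors $\Phi v_{s_i}$ show that
$\rho|_\Gamma$ almost has invariant vectors.  Hence $\Gamma$ does not have
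property~$(T_X)$.

The contragredient representation on $X^*=E^*/X^\perp$ is isometric, and
it is strongly continuous because $X$ is superreflexive
\cite[Lemma~2.4]{BFGM}.  The functionals $\phi_{s_i}$, extended by zero to
$\cH$ and transported by $\Phi$, show that it almost has invariant
vectors.  A nonzero $\Gamma$-invariant functional would attain its norm at
a unique point of $S(X)$, since $X$ is uniformly convex.  That point would
be fixed by $\Gamma$, which is impossible.  So $X^*$ has no nonzero fixed
vector, and $\Gamma$ does not have property~$(T_{X^*})$.
\end{proof}

As a real space, $E$ is the real lattice of pairs $(f_1,f_2)$ of real
functions, normed by $\|f_1+if_2\|_E$.  This gives the real version of
Theorem~\ref{thm:counterexample} mentioned in the introduction.

\end{document}
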